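\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\df}{\coloneqq}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Lg}{\mathscr{L}}
\newcommand{\tLg}{\widetilde{\mathscr{L}}}
\newcommand{\Sobl}{\mathscr{W}_{\mathrm{loc}}}
\newcommand{\lamstr}{\lambda^{*}}

\begin{document}

\title[Liouville comparison for nonsymmetric operators]
{A short proof of the Liouville comparison theorem\\
for nonsymmetric elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


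\begin{abstract}
We give a one-page proof of the Liouville comparison theorem of Arapostathis,
Biswas and Ganguly for nonsymmetric second-order elliptic operators.
One explicit supersolution and the strong maximum principle take the place of
their stochastic representations and recurrence arguments.
The proof covers ordered and unordered potentials together, works in an
arbitrary domain, and requires no growth or Lipschitz condition on the
coefficients.
We also deduce their companion result on strictly monotone principal eigenvalues,
and show by an example that the hypothesis linking the two potentials cannot be
dropped.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The purpose of this note is to derive the Liouville comparison theorem for
nonsymmetric elliptic operators directly from the maximum principle.
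The model for this theorem is a result of Pinchover \cite{Pinchover-07}.
Take two symmetric Schr\"odinger-type operators $P_1$ and $P_2$ with the same
principal part in a domain $\cD\subset\Rd$.
Assume that $P_1$ has a ground state $\Psi_1^*$ and that $P_2$ has a positive
supersolution.
Then any subsolution $\Psi$ of $P_2$ with $0\not\equiv\Psi^+\le C\Psi_1^*$ is a
ground state of $P_2$.
The proof uses quadratic forms, and \cite[Problem~5]{Pinchover-07} asks for a
nonsymmetric version.

Arapostathis, Biswas and Ganguly \cite{ABG} obtained one for operators
$P_k=\Lg_k+V_k$ such that $\Lg_1=\Lg_2$ near infinity.
Their result has two forms.
In \cite[Theorem~2.2]{ABG} the domain is arbitrary and $V_2\ge V_1$ near infinity.
Positive supersolutions of $P_2$ are then supersolutions of $P_1$ near infinity,
and the proof is analytic.
In \cite[Theorem~2.3]{ABG} the ordering is replaced by the weaker assumption that
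the two operators have a common positive supersolution $\Phi$ near infinity.
The proof of this general form is probabilistic.
It uses the equivalence of criticality with recurrence of a twisted diffusion,
which builds on \cite{ABS}, the construction of a critical perturbation of $P_2$,
a Feynman--Kac inequality for $\Psi$, and submartingale convergence
(see \cite[Theorem~2.1 and Lemmas~3.1--3.3]{ABG}).
It is given for $\cD=\Rd$, under Lipschitz and growth conditions on the
coefficients.

The closest later work is by Ganguly and Pinchover \cite[Theorem~8.1]{GP}.
They prove analytically a comparison theorem for divergence form operators on
manifolds, but they assume a pointwise bound on $|V_1-V_2|$ by a certain Hardy
weight.
Related results for ordered potentials are in \cite{DP}.
We know of no earlier analytic proof of \cite[Theorem~2.3]{ABG} at full strength.

We prove a statement that contains both forms.
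The idea is as follows.
To compare $\Psi$ with a positive supersolution $v$ of $P_2$ near infinity,
put $f=(\Psi-v)/\Phi$ and suppose that $m=\sup f$ is positive.
Whatever the sign of $V_1-V_2$, the function
\begin{equation}\label{E-z}
z\,=\,\Phi\,\bigl(m^3-(f^+)^3\bigr)
\end{equation}
is a supersolution of the \emph{other} operator $P_1$.
It therefore dominates a positive multiple of $\Psi^*_1$, and hence of $\Psi$,
and this is impossible where $f$ is close to $m$.
The only facts used from elliptic theory are the strong maximum principle and
the existence of a principal eigenfunction.

Several ingredients are old.
Using minimal growth to contradict the optimality of a constant is the
``maximal $\varepsilon$'' argument of criticality theory, which appears in the
proof of \cite[Theorem~2.2]{ABG} and in \cite{DP,GP}.
Division by $\Phi$ is Doob's transform.
Taking $(f^+)^3$ is a $C^2$ substitute for taking the positive part of a
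subsolution, as in \cite[Lemma~2.7]{Agmon}.
The resulting Lemma~\ref{L3.1} is a two-operator analogue of the Ahlfors maximum
principle on parabolic manifolds (see \cite{MP}).
Our contribution is to use \eqref{E-z} to pass from $P_2$ to $P_1$.

Section~\ref{S2} contains the definitions, the statements, and an example.
The proofs are in Section~\ref{S3}.
The main result is Theorem~\ref{T2.1}, and its whole proof consists of
Lemma~\ref{L3.1} and the two paragraphs after it.

\subsection*{Notation}
We write $u^\pm=\max\{\pm u,0\}$ and $B_r=\{x\in\Rd\colon |x|<r\}$.
The relation $U\Subset\cD$ means that $\bar U$ is a compact subset of $\cD$.
A property holds \emph{near infinity} if it holds in $\cD\setminus K$ for some
compact $K\subset\cD$.
Repeated indices $i,j$ are summed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries and main results}\label{S2}

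Let $\cD\subset\Rd$, $d\ge1$, be a connected open set.
All operators in this note have the form
\begin{equation*}
P\,=\,\Lg+V\,,\qquad \Lg u\,=\,a^{ij}\partial_{ij}u+b^i\partial_i u\,,
\end{equation*}
with real coefficients that satisfy the following conditions.
\begin{enumerate}
\item[(A1)] The matrix $a=[a^{ij}]$ is continuous, symmetric and positive
definite in $\cD$.
\item[(A2)] The functions $b^i$ and $V$ belong to $L^\infty_{\mathrm{loc}}(\cD)$.
\end{enumerate}
A \emph{solution}, \emph{subsolution} or \emph{supersolution} of $P$ in an open
set is a function $u\in\Sobl^{2,d}$ which satisfies $Pu=0$, $Pu\ge0$ or $Pu\le0$,
respectively, almost everywhere in that set.
Functions in $\Sobl^{2,d}$ are continuous and have gradients in
$L^{2d}_{\mathrm{loc}}$.
Hence this class is closed under products and under composition with $C^2$
functions, and the usual rules of differentiation hold almost everywhere.

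We use the definitions of \cite{ABG}.

\begin{definition}\label{D2.1}
The \emph{generalized principal eigenvalue} of $P$ in $\cD$ is
\begin{equation*}
\lamstr(V)\,=\,\lamstr(\Lg,V)\,\df\,
\inf\,\{\lambda\in\RR\colon P-\lambda\text{ has a positive solution in }\cD\}\,.
\end{equation*}
\end{definition}

\begin{definition}[Ground state]\label{D2.2}
A positive solution $\varphi$ of $P$ in $\cD$ is a \emph{ground state} if it has
minimal growth, that is, if $\varphi/v$ is bounded near infinity whenever $v$ is
a positive supersolution of $P$ near infinity.
We call $P$ \emph{critical} if it has a ground state.
\end{definition}

From now on $P_k=\Lg_k+V_k$, $k=1,2$, are two operators satisfying (A1)--(A2),
and $\lamstr_k\df\lamstr(\Lg_k,V_k)$.

\begin{theorem}\label{T2.1}
Assume the following.
\begin{enumerate}
\item[(i)] There are a compact set $K\subset\cD$ and a positive
$\Phi\in\Sobl^{2,d}(\cD\setminus K)$ such that
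\begin{equation}\label{ET2.1A}
\Lg_1=\Lg_2\,,\qquad P_1\Phi\le\lamstr_1\Phi\,,\qquad P_2\Phi\le\lamstr_1\Phi
\qquad\text{in }\cD\setminus K\,.
\end{equation}
\item[(ii)] $P_1-\lamstr_1$ is critical in $\cD$, with ground state $\Psi_1^*$.
\item[(iii)] $\lamstr_2\le\lamstr_1$, and there are $\Psi\in\Sobl^{2,d}(\cD)$ and
$C>0$ such that
\begin{equation*}
P_2\Psi\ge\lamstr_1\Psi\quad\text{and}\quad
0\not\equiv\Psi^+\le C\Psi_1^*\qquad\text{in }\cD\,.
\end{equation*}
\end{enumerate}
Then $\lamstr_2=\lamstr_1$, and $P_2-\lamstr_2$ is critical in $\cD$ with ground
state $\Psi$.
Every positive supersolution of $P_2-\lamstr_2$ in $\cD$ is a multiple of $\Psi$.
\end{theorem}

\begin{remark}
Theorem~\ref{T2.1} contains both forms of the theorem in \cite{ABG}.
The two inequalities in \eqref{ET2.1A} say that
$\Lg_2\Phi+\max\{V_1,V_2\}\Phi\le\lamstr_1\Phi$ in $\cD\setminus K$,
which is the hypothesis of \cite[Theorem~2.3]{ABG}.
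In \cite[Theorem~2.2]{ABG} one assumes, in place of (i), that $\Lg_1=\Lg_2$ and
$V_2\ge V_1$ near infinity.
Then (i) holds with $\Phi$ any positive solution of $P_2-\lambda$ with
$\lambda\le\lamstr_1$.
Such a solution exists because $\lamstr_2\le\lamstr_1$; see (F2) in
Section~\ref{S3}.
\end{remark}

Pinchover pointed out in \cite[Remark~4.1]{Pinchover-07} that a general
nonsymmetric theorem should also involve solutions of the adjoint equations.
In agreement with this, the next example shows that the existence of $\Phi$
cannot simply be omitted, even when $\Lg_1=\Lg_2$ everywhere.
The mechanism, a potential that changes the effective drift, is familiar from the
theory of periodic operators \cite{Pinsky}.

\begin{example}
Let $\cD=\RR^2\setminus\{0\}$, with coordinates $x=e^s(\cos\theta,\sin\theta)$.
Put $\beta=\cos2\theta+\sqrt2\cos\theta$, and
\begin{equation*}
P_1\,=\,\partial_s^2+\partial_\theta^2+\beta\,\partial_s\,,\qquad
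P_2\,=\,P_1+\beta-1\,.
\end{equation*}
The function $g=s+\frac14\cos2\theta+\sqrt2\cos\theta$ satisfies $P_1g=0$,
has no zero for $|s|\ge2$, and $|g|\to\infty$ as $|s|\to\infty$.
Let $v$ be a positive supersolution of $P_1$ near infinity, and fix a large $R$.
By the maximum principle, $v+\varepsilon|g|\ge\min_{|s|=R}v$ on $\{|s|\ge R\}$
for all $\varepsilon>0$, and hence also for $\varepsilon=0$.
So the constant $1$ is a ground state of $P_1$.
The same bound shows that a positive supersolution in $\cD$ attains its minimum
and is therefore constant, so $\lamstr_1=0$.

The bounded positive function $\Psi=\exp(\sqrt2\cos\theta)$ satisfies
$\partial_\theta^2\Psi=(1-\beta)\Psi$, that is, $P_2\Psi=0$.
Thus (ii) and (iii) hold.
But $e^{-s}$ is another positive solution of $P_2$, and $\Psi/e^{-s}\to\infty$ as
$s\to\infty$.
Hence $\Psi$ is not a ground state.
\end{example}

Hypothesis (i) comes for free in the situation of \cite[Theorem~2.4]{ABG}, which
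has a separate probabilistic proof there.
We recover that result as an application of Theorem~\ref{T2.1}.

\begin{definition}
Let $\cD=\Rd$.
The principal eigenvalue is \emph{strictly monotone at $V$} if
$\lamstr(V-h)<\lamstr(V)<\lamstr(V+h)$ for every continuous $h\ge0$,
$h\not\equiv0$, that vanishes at infinity.
\end{definition}

\begin{theorem}\label{T2.2}
Let $\cD=\Rd$.
Suppose that $\Lg_1=\Lg_2$ near infinity, that $(V_2-V_1)^+$ vanishes at
infinity, and that $\lamstr(\Lg_1,\cdot)$ is strictly monotone at $V_1$.
Then hypotheses \textup{(i)} and \textup{(ii)} of Theorem~\ref{T2.1} hold.
If \textup{(iii)} holds as well, then, in addition to the conclusions of that
theorem, $\lamstr(\Lg_2,\cdot)$ is strictly monotone at $V_2$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems \ref{T2.1} and \ref{T2.2}}\label{S3}

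We first recall two standard facts.
\begin{enumerate}
\item[(F1)] \emph{A nonnegative supersolution of $P$ in a connected open set is
either positive or identically zero.}
This is the strong maximum principle \cite[Theorem~9.6]{GT}, applied to
$\Lg-V^-$.
\item[(F2)] \emph{The infimum in Definition~\ref{D2.1} is attained when it is
finite.}
Indeed, positive solutions of $P-\lambda_n$ with $\lambda_n\to\lamstr(V)$,
normalized at one point, subconverge to a positive solution of $P-\lamstr(V)$, by
Harnack's inequality and the interior $\mathscr{W}^{2,p}$ estimates
\cite[Chapter~9]{GT}.
\end{enumerate}

Subtracting $\lamstr_1$ from both potentials, we assume throughout this section
that $\lamstr_1=0$.

\begin{lemma}\label{L3.1}
Assume the hypotheses of Theorem~\ref{T2.1}.
Let $U$ be a nonempty open set with $K\subset U\Subset\cD$, and let $v$ be a
positive supersolution of $P_2$ in $\cD\setminus K$.
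If $\Psi\le v$ on $\partial U$, then $\Psi\le v$ in $\cD\setminus U$.
\end{lemma}

\begin{proof}
If $z$ is positive and continuous on $\cD\setminus U$, and is a supersolution of
$P_1$ in $\cD\setminus\bar U$, then
\begin{equation}\label{EL3.1A}
\Psi^+\le\kappa z\quad\text{in }\cD\setminus U\,,\quad
\text{for some constant }\kappa=\kappa(z)\,.
\end{equation}
Indeed, $\Psi^+/z\le C\Psi^*_1/z$, and the right side is continuous on
$\cD\setminus U$ and bounded near infinity by Definition~\ref{D2.2}.

Let
\begin{equation*}
f\,\df\,\frac{\Psi-v}{\Phi}\,,\qquad m\,\df\,\sup_{\cD\setminus U}f\,.
\end{equation*}
Then $m<\infty$, by \eqref{EL3.1A} with $z=\Phi$.
Suppose that $m>0$, and set $z\df\Phi\bigl(m^3-(f^+)^3\bigr)$.
This function is nonnegative on $\cD\setminus U$, and it belongs to
$\Sobl^{2,d}(\cD\setminus K)$ because $t\mapsto(t^+)^3$ is $C^2$.

In $\cD\setminus K$ write $\Lg=\Lg_1=\Lg_2$, with leading coefficient $a$.
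The product rule gives, for $k=1,2$,
\begin{equation}\label{EL3.1B}
P_k(\Phi g)\,=\,\Phi\,\tLg g+g\,P_k\Phi\,,\qquad
\tLg g\,\df\,\Lg g+2\langle a\nabla\log\Phi,\nabla g\rangle\,.
\end{equation}
Taking $k=2$ and $g=f$, we get $\Phi\,\tLg f=P_2(\Psi-v)-fP_2\Phi\ge0$ on
$\{f>0\}$.
Hence
\begin{equation*}
\tLg\bigl[(f^+)^3\bigr]\,=\,3(f^+)^2\,\tLg f
+6f^+\langle a\nabla f,\nabla f\rangle\,\ge\,0\qquad\text{in }\cD\setminus K\,.
\end{equation*}
Now take $k=1$ and $g=m^3-(f^+)^3$.
Both terms on the right of \eqref{EL3.1B} are then nonpositive in
$\cD\setminus\bar U$, so $P_1z\le0$ there.

On $\partial U$ we have $f\le0$, and thus $z=m^3\Phi>0$.
Since $\cD$ is connected, every component of $\cD\setminus\bar U$ has a boundary
point on $\partial U$.
So $z>0$ in $\cD\setminus U$ by (F1), and \eqref{EL3.1A} yields
\begin{equation*}
f\,\le\,\frac{\Psi^+}{\Phi}\,\le\,\kappa\bigl(m^3-(f^+)^3\bigr)
\qquad\text{in }\cD\setminus U\,.
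\end{equation*}
Along a sequence on which $f\to m$ this gives $m\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2.1}]
Let $v$ be any positive supersolution of $P_2$ in $\cD$.
Choose an open set $U\Subset\cD$ that contains $K$ and a point where $\Psi>0$, and
let $t\df\max_{\bar U}\Psi/v>0$.
By Lemma~\ref{L3.1} applied to $tv$, the supersolution $tv-\Psi$ of $P_2$ is
nonnegative in all of $\cD$.
It vanishes at a point of $\bar U$, so $\Psi=tv$ by (F1).
In particular, $\Psi>0$ and $P_2\Psi=P_2v=0$.
Such a $v$ does exist, by (F2) and $\lamstr_2\le0$.
If $\lamstr_2$ were negative, we could choose it with $P_2v=\lambda v$ and
$\lambda<0$, contrary to $P_2v=0$.
Hence $\lamstr_2=0$.

It remains to check minimal growth.
Let $v$ be a positive supersolution of $P_2$ near infinity.
Enlarging $K$, we may assume that it is one in $\cD\setminus K$.
Take $U$ as in Lemma~\ref{L3.1}, and $t>0$ such that $\Psi\le tv$ on
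$\partial U$.
The lemma gives $\Psi\le tv$ in $\cD\setminus U$, so $\Psi$ is a ground state of
$P_2$.
\end{proof}

\begin{remark}
If $V_2\ge V_1$ near infinity, the lemma can be skipped.
Every positive supersolution of $P_2$ near infinity is then one of $P_1$, and so
dominates a positive multiple of $\Psi$ near infinity.
Given a positive supersolution $v$ of $P_2$ in $\cD$, let $\tau\ge0$ be the
largest number with $\tau\Psi\le v$.
If the supersolution $v-\tau\Psi$ were positive, $\tau$ could be increased.
So $v=\tau\Psi$ by (F1), and the theorem follows.
This is a condensed form of the proof of \cite[Theorem~2.2]{ABG}.
Its first step is unavailable for unordered potentials, and \eqref{E-z} is what
replaces it.
\end{remark}

For Theorem~\ref{T2.2} we need the fact that a spectral gap at infinity forces
criticality.
This is known (compare \cite[Section~8]{BR} and \cite[Section~2]{ABS}), and we
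include a proof for completeness.
It uses geometric means of supersolutions, a standard device of criticality
theory (see \cite{DFP}).
We also use that, for $\cD=\Rd$, the eigenvalue $\lamstr(V)$ is nondecreasing in
$V$ and is the limit as $n\to\infty$ of the Dirichlet principal eigenvalues of $P$
in $B_n$ \cite[Theorem~1.4 and Proposition~2.3]{BR}.

\begin{lemma}\label{L3.2}
Let $\cD=\Rd$ and $\lamstr(V)=0$.
Suppose that, for some $\varepsilon>0$, the operator $P+\varepsilon$ has a
positive supersolution $\Phi$ near infinity.
Then $P$ is critical, and $\lamstr$ is strictly monotone at $V$.
\end{lemma}

\begin{proof}
Let $\varphi_n$ be the positive Dirichlet eigenfunction in $B_n$, with
$P\varphi_n=\mu_n\varphi_n$ and $\varphi_n(0)=1$.
Then $\mu_n\to0$.
As in (F2), we may pass to a subsequence along which $\varphi_n$ converges
locally uniformly to a positive solution $\varphi$ of $P$.

Let $v$ be a positive supersolution of $P$ near infinity, and fix a large $r$.
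After multiplying $v$ and $\Phi$ by constants, we have
$\varphi_n\le\min\{v,\Phi\}$ on $\partial B_r$ for all large $n$.
For $\theta\in(0,1)$ let $w\df v^{1-\theta}\Phi^\theta$.
The expression
\begin{equation*}
\frac{Pu}{u}\,=\,\Lg\log u+\langle a\nabla\log u,\nabla\log u\rangle+V
\end{equation*}
is convex in $\log u$.
Hence $Pw\le-\theta\varepsilon w\le\mu_nw$ outside $B_r$ for large $n$.
For such $n$, let $t$ be the maximum of $\varphi_n/w$ on
$\bar B_n\setminus B_r$.
If $t>1$, then $tw-\varphi_n$ is a nonnegative supersolution of $P-\mu_n$ in
$B_n\setminus\bar B_r$ which is positive on the boundary and has an interior zero,
contrary to (F1).
So $\varphi_n\le w$ in $B_n\setminus B_r$.
Letting $n\to\infty$ and then $\theta\to0$, we obtain $\varphi\le v$ outside
$B_r$.
Thus $\varphi$ is a ground state.
By Theorem~\ref{T2.1}, with $P_1=P_2=P$ and with $\varphi$ in the roles of
$\Phi$ and $\Psi$, every positive supersolution of $P$ in $\Rd$ is a multiple of
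$\varphi$, and so is a solution.

Now let $h\ge0$, $h\not\equiv0$, be continuous and vanish at infinity.
If $\lamstr(V+h)\le0$, then (F2) gives a positive $v$ with $Pv\le-hv$ in $\Rd$,
which we have just excluded.
If $\lamstr(V-h)=0$, then $P-h$ satisfies the hypotheses of the lemma, so all its
positive supersolutions in $\Rd$ are solutions.
This is false for $\varphi$.
Hence $\lamstr(V-h)<0<\lamstr(V+h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2.2}]
Fix a continuous $h\ge0$, $h\not\equiv0$, with compact support.
Since $\lamstr(\Lg_1,V_1-h)<0$, there are $\varepsilon>0$ and a positive $\Phi$
with $(P_1-h)\Phi=-2\varepsilon\Phi$ in $\Rd$.
Near infinity we have $h=0$, $\Lg_1=\Lg_2$ and $V_2\le V_1+\varepsilon$, so that
\begin{equation}\label{PT2.2A}
P_k\Phi\,\le\,-\varepsilon\Phi\quad\text{near infinity},\qquad k=1,2\,.
\end{equation}
This gives (i), and Lemma~\ref{L3.2} applied to $P_1$ gives (ii).
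If (iii) holds, then $\lamstr_2=0$ by Theorem~\ref{T2.1}, and Lemma~\ref{L3.2}
applies to $P_2$ as well.
\end{proof}

\begin{remark}
The last proof uses $\Phi$ only through \eqref{PT2.2A}.
This inequality also holds if $\Lg_1=\Lg_2$ near infinity and there is a positive
$\Phi$ with $\Lg_1\Phi+\ell\Phi\le\Lambda\Phi$, where $\Lambda$ is a constant,
$\ell\to\infty$, and $V_k/\ell\to0$ at infinity.
That is the setting of \cite[Theorem~3.1]{ABG}, where such a Lyapunov function
comes from a stability assumption on the diffusion.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
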